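\documentclass[pra,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Oblique Breathers in Supersonic Flow of a Quasi-Two-Dimensional Lee--Huang--Yang Quantum Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two stationary wave patterns are known in the supersonic flow of a Lee--Huang--Yang fluid: linear ship waves and straight oblique dark solitons. We prove that both are limits of a larger class of exact, two-dimensional stationary flows, which are exponentially localized across an oblique line and periodic along it. These oblique breathers exist for every Mach number $M\geq2/\sqrt3$, every oblique direction inside the Mach cone, and almost every wave number in an interval that is never empty. A linear ship wave is recovered at one end of the interval and the oblique soliton at the other. These results also hold for the Gross--Pitaevskii equation. For lines parallel to the flow, we prove that staggered vortex streets exist at every Mach number, for all periods in an explicit range.
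\end{abstract}

\maketitle

\section{Introduction}

In a Bose--Bose mixture whose mean-field interactions cancel, the dynamics is governed by the Lee--Huang--Yang (LHY) correction~\cite{lhy,petrov,jba}. Under tight confinement in one direction, the wave function obeys the dimensionless equation
\begin{equation}\label{lhy}
 i\Psi_t=-\tfrac12\nabla^2\Psi+|\Psi|^3\Psi .
\end{equation}
Its supersonic flow past an obstacle was studied by dos Santos, Calazans de Brito, Gammal, and Kamchatnov~\cite{source}. They described linear ship waves outside the Mach cone and oblique dark solitons inside it, extending the theory of the Gross--Pitaevskii equation (GPE)~\cite{gegk,egk}. The first pattern has infinitesimal amplitude. The second depends on a single coordinate, as do the known nonlinear periodic waves~\cite{periodic}. Stationary waves modulated along an oblique line, called oblique breathers, were found in two-component condensates, where the components oscillate in counter-phase~\cite{kk}.

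The existence theorems for localized two-dimensional (2D) waves in a single component concern subsonic motion. Finite-energy traveling waves of the planar GPE exist at almost every subsonic speed~\cite{br} and, by a recent result, at every such speed~\cite{glqw}. There are none at supersonic speeds~\cite{gravejat,maris}. Closest to the present work are the waves localized in one direction and periodic in the other, constructed by de Laire, Gravejat, and Smets~\cite{dlgs} and by Mari\c{s} and Mur~\cite{mm}. They move subsonically, normal to their line, with a speed that is not prescribed. Near the sound speed, explicit chains of lumps are known within the Kadomtsev--Petviashvili approximation~\cite{zaitsev,lester}.

Here we prove that oblique breathers exist in the supersonic flow of a single-component fluid, at prescribed Mach number and angle and without any small parameter. Both patterns of Ref.~\cite{source} are limits of these solutions. We use Struwe's monotonicity argument~\cite{struwe} on a sequence of growing domains, together with a Morse index bound, following Bellazzini and Ruiz~\cite{br}. The parameter varied here is the period, which controls only the derivative along the line; the uniform flow far from the line has to be recovered separately. All arguments are analytical.

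Section~II introduces the model. Section~III finds the interval of wave numbers from linear theory. Section~IV states the theorem and constructs the breathers. Section~V treats the ends of the interval and the vortex streets, and Section~VI discusses the results.

\section{Stationary Flows in the Quasi-2D Model}

\subsection{ACTION AND ITS SECOND VARIATION}

The background density is unity, so the sound speed is $c=\sqrt{3/2}$. We direct the $y$ axis along the pattern. The flow velocity is $\bu_0=(V,U)=u_0(\cos\alpha,\sin\alpha)$, and the line lies inside the Mach cone if $V<c$. Unless stated otherwise,
\begin{equation}\label{range}
 M=u_0/c\geq2/\sqrt3,\qquad 0<V<c,\qquad U>0 .
\end{equation}
We look for solutions
\begin{equation}
 \Psi=e^{i\bu_0\cdot\mathbf r-i(1+u_0^2/2)t}\,w(x,s),\qquad s=ky,
\end{equation}
with $w$ of period $2\pi$ in $s$. With $\nabla=(\partial_x,k\partial_s)$, Eq.~\eqref{lhy} becomes
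\begin{equation}\label{stat}
 -\tfrac12\nabla^2w-i\bu_0\cdot\nabla w+(|w|^3-1)w=0 .
\end{equation}
We write $\langle\cdot\rangle$ for the average over $s$ and $\|h\|^2=\int\langle|h|^2\rangle dx$. The density is $\rho=|w|^2$. The current $\bJ=\rho\bu_0+\im(\bar w\nabla w)$ has zero divergence, so the flux $j=\langle J_x\rangle$ is constant.

Equation~\eqref{stat} is the stationarity condition of the action
\begin{equation}\label{action}
 S_k[w]=\int\!\big\langle\tfrac12|\nabla w|^2+\bu_0\!\cdot\im(\bar w\nabla w)+F(\rho)\big\rangle dx,
\end{equation}
where $F=\frac25\rho^{5/2}-\rho+\frac35\geq0$. The quadratic part of $S_k[w+h]$ is
\begin{multline}\label{Q}
 Q_w[h]=\int\big\langle\tfrac12|\nabla h|^2+\bu_0\cdot\im(\bar h\nabla h)\\
 +(|w|^3-1)|h|^2+3|w|(\re\bar wh)^2\big\rangle dx .
\end{multline}
The \emph{index} of a solution is the largest dimension of a real space of compactly supported $h$ on which $Q_w$ is negative definite. Where a solution does not vanish, we put $h=w(a+ib)$ with real $a,b$. Integration by parts with Eq.~\eqref{stat} then gives
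\begin{equation}\label{Qh}
 Q_w=\!\int\!\Big\langle\frac\rho2\big(|\nabla a|^2+|\nabla b|^2\big)+2a\bJ\!\cdot\!\nabla b+3\rho^{5/2}a^2\Big\rangle dx.
\end{equation}
Fourier expansion in $s$ shows that $|\langle\im\bar ww_s\rangle|\leq\langle|w_s|^2\rangle$. Therefore
\begin{equation}\label{mono}
 \partial_kS_k[w]\geq(k-U)\|w_s\|^2,
\end{equation}
and likewise $\partial_kQ_w[h]\geq(k-U)\|h_s\|^2$ at fixed $w$ and $h$.

\subsection{ONE-DIMENSIONAL FLOWS}

Let $w$ be a bounded solution independent of $s$, and put $\mu=1+V^2/2$. If $j\neq0$, then $R=|w|$ is bounded away from zero and satisfies
\begin{equation}\label{W}
 \tfrac12R''=W(R)\equiv(R^3-\mu)R+\frac{j^2}{2R^3}.
\end{equation}
The derivative $W'=4R^3-\mu-3j^2/(2R^4)$ is increasing, so $W$ has at most two zeros $R_-\leq R_+$. The bounded solutions are the constants $R_\pm$, periodic oscillations around $R_-$, and one orbit with $R<R_+$ that tends to $R_+$ at both ends. For $j=V$ we have $R_+=1$ and $W'(1)=2(c^2-V^2)>0$. The last orbit is then the oblique soliton of Ref.~\cite{source}. We denote it by $w_0$; its density is $\rho_0(x)=R_0^2<1$ and its current is $(V,U\rho_0)$.

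For perturbations independent of $s$, with $r=Ra$, Eq.~\eqref{Qh} becomes
\begin{equation}
 Q_w=\int\Big[\tfrac12r'^2+W'(R)r^2+\frac\rho2\Big(b'+\frac{2ja}{\rho}\Big)^2\Big]dx .
\end{equation}
The last term can be made arbitrarily small: we cancel it on the support of $a$ and let $b$ return to zero over a long distance. The operator $-\frac12\partial_x^2+W'(R)$ annihilates $R'$. By Sturm's theorem, the soliton has positive index and the periodic solutions have infinite index. So does the constant $R_-<R_+$, for which $W'<0$.

If $j=0$, then $\phi=e^{iVx}w$ is real up to a constant phase. An imaginary perturbation of $\phi$ is governed by the operator $-\frac12\partial_x^2+|\phi|^3-\mu$. It is not positive when $\phi=0$, and it maps $\phi'$ to $-3|\phi|^3\phi'$. For nonconstant $\phi$, a cut-off version of $\phi'$ is thus a negative direction. We have obtained the first of three facts needed below.

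\emph{(A) A bounded solution that is independent of $s$ and has index zero is a plane wave of amplitude $R_+(j)$. For $j=V$, the only $s$-independent bounded solutions of finite index are the uniform flow and the soliton.}

Substitution into Eq.~\eqref{action} shows that the action density of this plane wave is
\begin{equation}\label{ej}
 e(j)=\tfrac35\big(1-R_+^5\big).
\end{equation}
Since $W(1)=(j^2-V^2)/2$, it vanishes only for $j=\pm V$.

\section{Linear Waves in the Flow and on the Soliton}

\subsection{SHIP WAVES}

A stationary linear wave in the uniform flow has its wave vector on the curve
\begin{equation}\label{kelvin}
 \bu_0\cdot\bK=\omega_B(K)\equiv K\sqrt{c^2+K^2/4},
\end{equation}
or on its image under $\bK\to-\bK$. The region $\bu_0\cdot\bK\geq\omega_B$ is compact and strictly convex. It lies in $K_y\geq0$, because $V<c$. Let $\bK_*=(q_*,k_*)$ be its unique point with the largest $K_y$. Then $q_*\geq0$, since otherwise $(-q_*,k_*)$ would be an interior point.

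The point of the curve with $\bK\parallel\bu_0$ has $K=2c\sqrt{M^2-1}$. The normal there is along $\bu_0$, so this is not the highest point, and
\begin{equation}\label{kstar}
 k_*>2U\sqrt{1-M^{-2}}\geq U .
\end{equation}
This is the reason for the bound on $M$ in Eq.~\eqref{range}.

Let $k>k_*$. A perturbation of period $2\pi$ in $s$ contains only wave vectors $\bK=(q,lk)$ with integer $l$. None of them is resonant, and
\begin{equation}
 \sigma=\sup_{\bK\neq0}\frac{|\bu_0\cdot\bK|}{\omega_B(K)}<1 .
\end{equation}
Indeed, the ratio is at most $V/c$ for $l=0$, while for $l\neq0$ it is less than one and tends to zero at infinity. Since $\omega_B^2=(K^2/2)(K^2/2+3)$, the middle term of Eq.~\eqref{Qh} at $w=1$ is at most $\sigma$ times the sum of the others. The same holds with $V$ replaced by $-V$. Small changes of the coefficients preserve the inequality, which gives the second fact.

\emph{(B) For $k>k_*$ there are $\eps_0,\kappa>0$ with the following property. If a solution satisfies
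\begin{equation}\label{near}
 |\rho-1|+|\bJ-(\pm V,U)|\leq\eps_0,
\end{equation}
with a fixed sign, on the support of $h$, then}
\begin{equation}\label{coer}
 Q_w[h]\geq\kappa\big(\|\nabla a\|^2+\|\nabla b\|^2+\|a\|^2\big).
\end{equation}
The proof applies equally to functions periodic in $x$.

\subsection{THE WAVE GUIDED BY THE SOLITON}

Let $\lambda(k)$ be the infimum of $Q_{w_0}[h]/\|h\|^2$ over first harmonics $h=h_+(x)e^{is}+h_-(x)e^{-is}$. We show that $\lambda(k_*)<0$, so that every oblique soliton binds the ship wave $\bK_*$.

By Eq.~\eqref{kelvin}, there are $A,B>0$ with
\begin{equation}
 \tfrac12K_*^2(A^2+B^2)+3A^2=2AB\,\bu_0\cdot\bK_* .
\end{equation}
We insert $a=A\chi(x)\cos\zeta$ and $b=-B\chi(x)\sin\zeta$, where $\zeta=q_*x+s$, into Eq.~\eqref{Qh} at $k=k_*$. The result is
\begin{multline}\label{bind}
 Q_{w_0}=\frac{A^2+B^2}{4}\int\rho_0\chi'^2dx\\
 -\int\chi^2\Big[\tfrac32A^2\rho_0(1-\rho_0^{3/2})+ABVq_*(1-\rho_0)\Big]dx .
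\end{multline}
The square bracket is positive everywhere. A broad cutoff $\chi$ therefore makes $Q_{w_0}$ negative.

For $k>U$ the function $\lambda(k)$ is continuous and, by Eq.~\eqref{mono}, strictly increasing. Furthermore, for any $w$ and any $h$ with $\langle h\rangle=0$, completing the square in $h_x$ gives
\begin{equation}\label{lower}
 Q_w[h]\geq\big(\tfrac12k^2-Uk-\mu\big)\|h\|^2 .
\end{equation}
Hence $\lambda$ has a unique zero $k_0>k_*$, and
\begin{equation}\label{window}
 2U\sqrt{1-M^{-2}}<k_*<k_0\leq U+\sqrt{u_0^2+2}.
\end{equation}
At $k=k_0$ the continuous spectrum is positive by (B), so the soliton carries a localized stationary linear wave. The shifts in $s$ of a negative first harmonic span a plane on which $Q_{w_0}$ is negative definite. This is the third fact.

\emph{(C) For $k_*\leq k<k_0$, the soliton has index at least two.}

\section{Oblique Breathers}

We call a bounded solution of Eq.~\eqref{stat} an \emph{oblique breather} if its density depends on $s$ and it tends exponentially to constants of modulus one as $x\to\pm\infty$.

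\medskip
\noindent\textbf{Theorem.} \emph{Let $M$, $V$, $U$ satisfy Eq.~\eqref{range}.}

\emph{(i) Oblique breathers exist for almost every $k\in(k_*,k_0)$.}

\emph{(ii) There is a sequence of breathers with $k\to k_*$ whose density tends uniformly to unity. After translation and normalization, $w_s$ converges locally uniformly to a linear ship wave with wave vector $\bK_*$.}

\emph{(iii) There is a sequence of breathers with $k\to k_0$ whose density tends uniformly to that of the oblique soliton.}

\emph{(iv) There are no breathers with $k>U+\sqrt{u_0^2+2}$.}

\medskip
Part (iv) follows from Eq.~\eqref{lower}, because $w_s$ solves the linearized equation and so $Q_w[w_s]=0$. We prove (i) in this section, and (ii) and (iii) in the next.

\subsection{DECAY AWAY FROM THE LINE}

We first show the following. If $k>k_*$, and a bounded solution has $w_s\not\equiv0$ and $\rho\to1$, $\bJ\to\bu_0$ as $|x|\to\infty$, then it is a breather.

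For large $x$ we write $w=Re^{i\vartheta}$. Since $\vartheta_s\to0$, the phase does not wind in $s$. For real $\chi(x)$, the linearized equation gives $Q_w[\chi w_s]=\frac12\|\chi'w_s\|^2$. The perturbation $\chi w_s$ has $b=\chi\vartheta_s$, with zero mean in $s$. Equation~\eqref{coer} and the Poincar\'e inequality then yield
\begin{equation}
 \|\chi w_s\|\leq C\|\chi'w_s\|
\end{equation}
for $\chi$ supported in $x\geq X$, with $X$ large. We take $\chi=e^{\delta x}$ on $[X+1,N]$ and $\chi=e^{\delta(2N-x)}$ for $x>N$, with $C\delta<1$. Letting $N\to\infty$, we find that $w_s$ decays exponentially. By elliptic estimates, so do $w-\langle w\rangle$ and its derivatives.

Consequently $|\langle w\rangle|$ obeys Eq.~\eqref{W}, with $j=V$, up to an exponentially small term. Since $W'(1)>0$, the comparison principle shows that it tends to unity exponentially. The flux relation then gives exponential convergence of the phase. The end $x\to-\infty$ is treated in the same way.

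Suppose now that $\rho$ were independent of $s$. Each harmonic $w_l(x)e^{ils}$ of $w$ would solve a linear ordinary differential equation. Multiplying it by $\bar w_l$ and integrating shows that $w_l=0$ when $\frac12l^2k^2+Ulk>\mu$, so only finitely many harmonics are present. The product of the highest one with the conjugate of the lowest would have to vanish identically. This is impossible, because their zeros are isolated.

\subsection{SADDLE POINTS IN A FINITE CELL}

Let $I=(k_1,k_2)$ be a subinterval of $(k_*,k_0)$. Suppose we have a path $w^t$, starting at $w=1$ and equal to unity outside a fixed interval of $x$, such that
\begin{equation}\label{path}
 \max_tS_{k_2}[w^t]\leq\bar m,\qquad S_{k_2}[w^{\rm end}]<0 .
\end{equation}
By Eqs.~\eqref{mono} and \eqref{kstar}, the same holds for all $k\in I$.

For $I=(k_*,k_0)$ such a path is provided by a phase slip,
\begin{equation}
 w^t=1-t+te^{-i\theta(x)},\qquad0\leq t\leq1,
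\end{equation}
where $\theta$ rises linearly from $0$ to $2\pi$ over a distance $D>\pi/V$. Its end has action $2\pi^2/D-2\pi V<0$.

We now impose a large integer period $L$ in $x$ and consider $S_k$ on the Sobolev space $H^1$ of the cell. Its sublevel sets are bounded, and its first two derivatives are Lipschitz on bounded sets. Its gradient is an invertible linear operator plus a compact one. Hence a sequence with bounded action and $S_k'\to0$ has a convergent subsequence.

Define the mountain-pass level
\begin{equation}
 m_L(k)=\inf_\gamma\max_{w\in\gamma}S_k[w],
\end{equation}
where $\gamma$ runs over paths from $1$ to $w^{\rm end}$. By (B), the constants of modulus one form a nondegenerate circle of local minima. Thus $0<m_L\leq\bar m$. By Eq.~\eqref{mono}, $m_L$ is nondecreasing in $k$, and Fatou's lemma gives
\begin{equation}\label{fatou}
 \int_I\Lambda\,dk\leq\bar m,\qquad\Lambda(k)=\liminf_{L\to\infty}m_L'(k).
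\end{equation}
For almost every $k\in I$, all the $m_L$ are differentiable and $\Lambda(k)$ is finite. We fix such a $k$.

We use the following theorem of Fang and Ghoussoub~\cite{fg} (see Theorem~2.1 of Ref.~\cite{bcjs} for a restatement and extension to constrained problems). Let $S$ be a functional on a Hilbert space with the boundedness and smoothness properties above. Let $m$ be its mountain-pass level between two points lower than $m$. Then there is $\nu>0$ such that, for small $\eps$, every path with $\max S\leq m+\eps$ contains a point where
\begin{equation}
 |S-m|\leq\eps,\qquad\|S'\|\leq3\eps^\nu,
\end{equation}
and where there is no plane on which $S''<-\eps^\nu$.

For small $\delta>0$, we choose a path with $\max S_{k+\delta}\leq m_L(k+\delta)+\delta^2$. On it
\begin{equation}
 S_k\leq S_{k+\delta}\leq m_L(k)+\eps,\quad\eps=[m_L'(k)+L^{-1}]\delta .
\end{equation}
At the point supplied by the theorem, Eq.~\eqref{mono} gives $(k-U)\delta\|w_s\|^2\leq2\eps$. Letting $\delta\to0$, we obtain a solution $w^L$ with action $m_L(k)$, index at most one, and
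\begin{equation}\label{bound}
 (k-U)\|w^L_s\|^2\leq2[m_L'(k)+L^{-1}].
\end{equation}

This solution cannot satisfy Eq.~\eqref{near} throughout the cell. If it did, its phase rotations would form a nondegenerate circle of local minima at level $m_L$. Any path approaching that circle would have to rise above $m_L$ by a fixed amount. Our paths approach it, but their maxima tend to $m_L$.

\subsection{THE INFINITE CELL}

At a maximum of $\rho$, Eq.~\eqref{stat} implies $\rho^{3/2}\leq1+u_0^2/2$. Elliptic estimates therefore bound $w^L$ in $C^3$, uniformly in $L$. Any sequence of translates has a subsequence converging in $C^2$ on compact sets, and the index of the limit is at most one. We choose $L\to\infty$ so that $m_L'(k)\to\Lambda(k)$ and the fluxes of $w^L$ converge to some $j$.

We must determine $j$, which was not prescribed. Put $d=L^{1/3}$. Call a point $x$ \emph{regular} if the interval $[x-d,x+d]$ supports no negative direction of $Q$ and contributes at most $1/d$ to $\|w_s^L\|^2$.

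Two disjoint intervals cannot both support negative directions, because the index is at most one. So the first condition fails on a set of length at most $4d$. By Chebyshev's inequality, the second fails on a set of length at most $2d^2\|w_s^L\|^2$. By Eq.~\eqref{bound}, the irregular points therefore occupy a length $O(L^{2/3})$.

Every limit of translates centered at regular points is independent of $s$ and has index zero. By (A), it is the plane wave with flux $j$. The action density thus converges to $e(j)$ uniformly on the regular points, and it is bounded elsewhere. Hence
\begin{equation}
 e(j)=\lim_{L\to\infty}m_L/L=0,
\end{equation}
and Eq.~\eqref{ej} gives $j=\pm V$.

We now center $w^L$ at a point where Eq.~\eqref{near}, with the sign of $j$, fails. The limit $w$ is not a uniform flow of unit density. The reflection $w\to e^{-2iVx}w(-x,s)$ preserves Eq.~\eqref{stat} and the index and reverses the flux, so we may assume $j=V$. Equation~\eqref{bound} yields
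\begin{equation}\label{final}
 (k-U)\|w_s\|^2\leq2\Lambda(k)<\infty .
\end{equation}

Since the index of $w$ is at most one, $Q_w\geq0$ for perturbations supported outside some bounded interval. Every limit of translates of $w$ to infinity thus has index zero, and by Eq.~\eqref{final} it is independent of $s$. By (A), it is the uniform flow. Therefore $\rho\to1$ and $\bJ\to\bu_0$ at both ends.

If $w$ were independent of $s$, it would be the soliton, whose index is at least two by (C). Hence $w_s\not\equiv0$, and $w$ is a breather by Sec.~IV\,A. This proves (i).

\section{Limiting Wave Patterns}

\subsection{LINEAR SHIP WAVES}

To prove (ii), we take $I=(k_*,k_*+\eps^2)$ and construct a much lower path. Put $w^t=\sqrt{1+n}\,e^{i\vartheta}$, with
\begin{equation}\label{trial}
 n=g\cos\zeta,\qquad
 \vartheta=-\frac{v}{K_*}\Big(g\sin\zeta-\frac{g^2}{4}\sin2\zeta\Big).
\end{equation}
Here $\zeta=q_*x+s$, $v=\bu_0\cdot\bK_*/K_*$, and $g=t\eps\chi(\eps x)$, with a fixed smooth $\chi\not\equiv0$ of compact support. Up to a total derivative, the action density is
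\begin{equation}\label{mad}
 \Big\langle\frac{|\nabla n|^2}{8(1+n)}+\frac{1+n}{2}|\nabla\vartheta|^2+n\,\bu_0\cdot\nabla\vartheta+F\Big\rangle .
\end{equation}
We use $v^2=c^2+K_*^2/4$ and $F''''(1)=-3/8$. At $k=k_*$, Eq.~\eqref{mad} equals
\begin{multline}
 \frac{g^2}{4}\Big(\frac{K_*^2}{4}+c^2-v^2\Big)+g'^2\Big(\frac1{16}+\frac{v^2}{4K_*^2}\Big)\\
 +g^4\Big(\frac{K_*^2}{64}-\frac{v^2}{16}-\frac{3}{512}\Big)+O(\eps^5).
\end{multline}
The first bracket vanishes. The last equals $-51/512$, whatever the Mach number and the angle. Raising $k$ by $\eps^2$ adds $O(\eps^2\|w_s\|^2)$ to the action. For bounded $t$ we thus have
\begin{equation}
 S_{k_*+\eps^2}[w^t]\leq\eps^3\big[C_1t^2-C_2t^4+O(\eps)\big],
\end{equation}
with $C_1,C_2>0$. Ending the path at a fixed large $t$ gives Eq.~\eqref{path} with $\bar m=O(\eps^3)$.

By Eqs.~\eqref{fatou} and \eqref{final}, the interval $I$ contains a breather with flux $V$, index at most one, and $\|w_s\|^2=O(\eps)$. As $\eps\to0$, every limit of translates is independent of $s$ and has index at most one at $k=k_*$. By (A) and (C), it is the uniform flow. Hence $\rho\to1$ uniformly.

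Finally, we center $w_s/\sup|w_s|$ at a point where its modulus exceeds $1/2$. By elliptic estimates, a subsequence converges to a nonzero bounded solution of the equation linearized about the uniform flow, with zero mean in $s$. Its Fourier transform is supported on resonant wave vectors with $K_y=lk_*$, $l\neq0$. The only such vectors are $\pm\bK_*$. This proves (ii).

\subsection{OBLIQUE DARK SOLITONS}

Near the soliton we write $w=Re^{i(\bar\vartheta+\tilde\vartheta)}$, where $\bar\vartheta=\bar\vartheta(x)$ and $\langle\tilde\vartheta\rangle=0$. Minimizing the density~\eqref{mad} over $\bar\vartheta'$ at each $x$ gives
\begin{equation}
 \bar\vartheta'=\big[V-\langle\rho(V+\tilde\vartheta_x)\rangle\big]/\langle\rho\rangle,
\end{equation}
which is the condition $j=V$. The reduced action is a smooth functional of $(R-R_0,\tilde\vartheta)\in H^2$ near zero. Its gradient maps $H^2$ into $L^2$, and its critical points solve Eq.~\eqref{stat}. We restrict it to even $R$ and odd $\tilde\vartheta$ under $(x,s)\to(-x,-s)$, which is a symmetry of the action.

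The Hessian at the soliton splits into harmonics in $s$. By (B), its essential spectrum is positive.
\begin{itemize}
\item On the zeroth harmonic it is $-\frac12\partial_x^2+W'(R_0)$. This is invertible on even functions, since its kernel is spanned by the odd function $R_0'$.
\item On the harmonics $l\geq2$ it is positive for $k$ near $k_0$, since $\lambda(lk)>0$.
\item On the first harmonic it is positive for $k>k_0$ and has negative eigenvalues for $k<k_0$. By Eq.~\eqref{mono}, it is invertible for $k\neq k_0$ near $k_0$. The shift $s\to s+\pi/2$ exchanges the symmetric and antisymmetric first harmonics, so negative directions survive the restriction.
\end{itemize}

We apply Kielh\"ofer's theorem for gradient operators~\cite{kiel}. It states that a trivial branch bifurcates at $k_0$ if zero is an isolated eigenvalue of finite multiplicity there, the linearization is invertible for nearby $k\neq k_0$, and the number of its negative eigenvalues changes across $k_0$. We obtain solutions different from the soliton that converge to it in $H^2$, and hence uniformly in density, with $k\to k_0$. They depend on $s$, because the zeroth-harmonic Hessian is invertible. By Sec.~IV\,A they are breathers, which proves (iii).

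\subsection{VORTEX STREETS ALONG THE FLOW}

The direction $V=0$ was excluded above. For it, we show that at every $U=u_0>0$ and for \emph{every} $k$ with
\begin{equation}\label{street}
 2u_0<k<\sqrt{4u_0^2+3/4}
\end{equation}
there is a breather that has zeros and the staggered symmetry of a von K\'arm\'an street,
\begin{equation}\label{glide}
 w(-x,s+\pi)=-w(x,s).
\end{equation}
Such streets were seen in simulations of subsonic GPE flow~\cite{sss}.

For $k>2U$, the terms of the action containing $w_s$ form a positive quadratic form, and
\begin{equation}
 S_k\geq\tfrac12\|w_x\|^2+\tfrac12k(k-2U)\|w_s\|^2+\int\langle F\rangle dx .
\end{equation}
A minimizing sequence in the class~\eqref{glide} is bounded in $H^1$ on compact sets. By weak lower semicontinuity it yields a minimizer, which solves Eq.~\eqref{stat}. Finite action and elliptic estimates imply that $w$ is bounded, with $|w|\to1$ and $\nabla w\to0$ at infinity. Fact (B) and Sec.~IV\,A remain valid for $V=0$, since all resonant waves then have $|K_y|<2U$.

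If the minimizer were independent of $s$, it would be the black soliton $\phi(x)$, with $\phi$ odd and $\phi'^2=2F(\phi^2)$. The perturbation $h=\phi'(A\cos s-iB\sin s)$ respects Eq.~\eqref{glide} and gives
\begin{equation}\label{black}
 \frac{2Q_\phi[h]}{\|\phi'\|^2}=\frac{k^2}{2}A^2+\Big(\frac{k^2}{2}-3\beta\Big)B^2-2UkAB,
\end{equation}
where $\beta=\int_0^1\phi^3\phi'\,d\phi\big/\int_0^1\phi'\,d\phi$. For $0\leq\phi<1$,
\begin{equation}
 \frac{\phi'^2}{(1-\phi^2)^2}=\frac25\Big[3+\frac{\phi^2(1+2\phi)}{(1+\phi)^2}\Big]
\end{equation}
is increasing. Replacing the weight $\phi'$ by $1-\phi^2$ can therefore only lower $\beta$, and $\beta\geq1/8$. The form~\eqref{black} takes negative values when $k^2<4U^2+6\beta$, which includes the range~\eqref{street}. So the minimizer depends on $s$ and is a breather.

If it had no zeros, its phase $\vartheta$ would be single-valued, because it does not wind at infinity. Equation~\eqref{glide} would make $\vartheta(-x,s+\pi)-\vartheta(x,s)$ a constant odd multiple of $\pi$. Applying this relation twice contradicts the periodicity of $\vartheta$ in $s$.

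\section{Conclusion}

We have shown that the ship waves and oblique solitons of Ref.~\cite{source} are limits of exact 2D stationary flows of the LHY fluid. The breathers exist at every Mach number $M\geq2/\sqrt3\approx1.155$ and at every angle that an oblique gray soliton can take. Their wave numbers fill the interval $(k_*,k_0)$ up to a set of measure zero. By Eq.~\eqref{window}, their period approaches $\pi/u_0$ at large $M$. They do not conflict with the absence of supersonic solitary waves~\cite{gravejat,maris}, because only their energy per period is finite.

The proof of the theorem also applies to the GPE. There $c=1$, the bracket in Eq.~\eqref{bind} is again positive, $W'$ is again increasing, and $-51/512$ is replaced by $-1/16$.

Several questions remain open. We have not removed the exceptional set of wave numbers, nor shown that the breathers form one connected branch. The index used here does not decide dynamical stability. We also have not determined which breathers a given obstacle generates, or whether the flow carries their instabilities downstream, as it does for straight GPE solitons~\cite{kp}.

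\end{document}
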